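\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

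\begin{document}
\title{The number of submaximal curves on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Bauer and Schmidt that characterizes the principally polarized abelian surfaces with real multiplication carrying a line bundle with two submaximal curves. More generally, we determine for every complex abelian surface the largest number of submaximal curves of an ample line bundle. This number is governed by the smallest rank of a hyperbolic lattice stably equivalent to the N\'eron--Severi lattice. We then compute it by explicit congruence conditions in each Picard number, and thereby classify the abelian surfaces on which Szemberg's upper bound is attained.
\end{abstract}

\tableofcontents

\section{Introduction}

Seshadri constants measure the positivity of a line bundle at a point. For an ample line bundle $L$ on a complex abelian surface $A$, the point can be taken to be the origin, and the constant is
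$$
    \eps(L)=\inf_{C\ni 0}\frac{L\cdot C}{\mult_0C},
$$
where $C$ runs over the irreducible curves through $0$. One always has $\eps(L)\leq\sqrt{L^2}$. An irreducible curve $C\ni0$ is called \emph{submaximal} for $L$ if $L\cdot C/\mult_0C<\sqrt{L^2}$. Each such curve contributes a linear piece to the function $\eps$ on the ample cone, and two pieces can meet below the bound $\sqrt{L^2}$ only at a class with several submaximal curves.

\begin{defn}
For an abelian surface $A$, let $s(A)$ be the largest number of irreducible curves that are submaximal for one ample line bundle on $A$.
\end{defn}

Szemberg \cite[Proposition~1.8]{Sze01} proved that $s(A)$ is at most the Picard number $\rho(A)$. Bauer and Szemberg \cite[Theorem~A.1]{Bau98} showed that $L$ has a submaximal curve whenever $L^2$ is not a square. If $\NS(A)=\bZ L$, then $s(A)$ is $0$ or $1$ according as $L^2$ is a square or not \cite[Theorem~6.1]{Bau99}. In higher Picard number, Bauer and Schulz \cite{BSc08} computed the Seshadri constants on certain self-products of elliptic curves, and Schmidt \cite{Sch22} gave an algorithm for the Seshadri constant of any given line bundle.

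Bauer and Schmidt \cite{BS22} studied $s(A)$ for simple principally polarized surfaces with real multiplication. Here $\rho(A)=2$, and $\End(A)$ is either $\bZ[\sqrt e]$ or $\bZ[\frac{1+\sqrt e}{2}]$, where $e>0$ is a non-square and $e\equiv1\pmod 4$ in the second case. The discriminant $|\det\NS(A)|$ equals $4e$ and $e$, respectively. They proved that $s(A)=1$ in the first case, and also in the second case if $e$ has a prime factor congruent to $5$ or $7$ modulo~$8$ \cite[Theorem~2.2]{BS22}. They conjectured that $s(A)=2$ for all remaining $e$, and verified this by computer in a finite range and by hand for one infinite sequence \cite[Sections~2 and~5]{BS22}. Our first result proves the conjecture. It applies to non-simple surfaces as well.

\begin{thm}
\label{thm:principal}
A principally polarized abelian surface $A$ of Picard number~$2$ carries an ample line bundle with two submaximal curves if and only if every prime factor of $\det\NS(A)$ is congruent to $1$ or $3$ modulo $8$.
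\end{thm}

This is a special case of a criterion that holds for all abelian surfaces. Lattices in this paper are integral and non-degenerate, but not necessarily even. A lattice of rank $r\geq1$ is \emph{hyperbolic} if its signature is $(1,r-1)$. Two lattices are \emph{stably equivalent} if they become isometric after adding unimodular lattices, which may be odd. The \emph{discriminant form} of a lattice $M$ is the induced $\bQ/\bZ$-valued bilinear form on $M^*/M$.

\begin{thm}
\label{thm:stable}
Let $A$ be an abelian surface of Picard number $\rho$, and let $k\geq2$. The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $s(A)\geq k$.
\item There is an ample line bundle $L$ with $L^2=\eps(L)(\eps(L)+1)$ that has exactly $k$ submaximal curves, each of which computes $\eps(L)$.
\item $\NS(A)$ is stably equivalent to a hyperbolic lattice of rank $\rho+1-k$.
\item The discriminant form of $\NS(A)$ is isomorphic to that of a hyperbolic lattice of rank $\rho+1-k$.
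\end{enumerate}
\end{thm}

For $\rho\geq2$, Szemberg's bound is therefore attained precisely when $\NS(A)$ is stably equivalent to a positive definite lattice of rank one. The criterion can be made explicit. Let $T(A)$ be the transcendental lattice of $A$. We say that a lattice $M$ satisfies \emph{Condition}~$(*)$ if, for every odd prime $p$ dividing $\det M$, there is an $x\in M$ such that $-x^2$ is a nonzero square modulo~$p$.

\begin{thm}
\label{thm:explicit}
Let $A$ be an abelian surface of Picard number $\rho\geq2$, and put $\Delta=|\det\NS(A)|$. Then $1\leq s(A)\leq\rho$, and the value of $s(A)$ is determined as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose $\rho=2$. Then $s(A)=2$ if and only if $\Delta\equiv1\pmod8$ and $\NS(A)$ satisfies~$(*)$.
\item Suppose $\rho=3$.
\begin{itemize}
\item $s(A)\geq2$ if and only if $\NS(A)$ satisfies $(*)$ and contains classes $x,y$ with $x^2\equiv0\pmod4$ and $x\cdot y$ odd.
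\item $s(A)=3$ if and only if $\Delta\equiv2\pmod8$ and, for every odd prime $p\mid\Delta$, the form on $\NS(A)\otimes\bF_p$ is isomorphic to $\diag(1,1,0)$.
\end{itemize}
\item Suppose $\rho=4$. Then $s(A)\geq2$.
\begin{itemize}
\item $s(A)\geq3$ if and only if $T(A)$ contains a class $t$ with $t^2\equiv2\pmod8$ and the form on $T(A)$ is not divisible by any prime $p\equiv3\pmod4$.
\item $s(A)=4$ if and only if $\Delta\equiv3\pmod8$ and $T(A)$ satisfies~$(*)$.
\end{itemize}
\end{enumerate}
\end{thm}

The proofs take place in the N\'eron--Severi lattice $\NS(A)\oplus\langle-1\rangle$ of the blow-up of $A$ at the origin. In this language, \cite[Propositions~1.3 and~1.4]{BS22} say that $k$ curves submaximal for one line bundle give $k$ orthogonal vectors of square $-1$. This is the source of the known obstruction. We show that, conversely, any $k$ such vectors can be moved by reflections to the classes of $k$ disjoint curves. We then show that the existence of the vectors is a local question. The extra summand $\langle-1\rangle$ is what makes this possible: the genus of $\NS(A)$ may contain many classes, but the enlarged lattice is alone in its genus as soon as the local conditions hold.

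\bigskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:curves} describes the negative curves on the blow-up and expresses $s(A)$ in terms of its lattice. Section~\ref{sec:stable} establishes the local--global principle and Theorem~\ref{thm:stable}. In Section~\ref{sec:classification}, we solve the local problems, deduce Theorems~\ref{thm:explicit} and~\ref{thm:principal}, and give examples.

\section{Negative curves on the blow-up}
\label{sec:curves}

In this section, we reduce the computation of $s(A)$ to a question about lattices. Let $S\to A$ be the blow-up at the origin, with exceptional curve $E$, and write
$$
    N=\NS(A),\qquad \Lambda=\NS(S)=N\oplus\bZ E.
$$
Then $N$ is even and $\Lambda$ has signature $(1,\rho)$. A \emph{root} is a vector $v\in\Lambda$ with $v^2=-1$. If $v=D-\ell E$ is a root, with $D\in N$, then $D^2=\ell^2-1$ is even. Hence
\begin{equation}
\label{eqn:odd}
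    v\cdot E=\ell\quad\text{is odd for every root }v.
\end{equation}
A \emph{negative curve} is an irreducible curve on $S$ with negative self-intersection.

\subsection{Comparison with the Kummer surface}

Let $\sigma\colon\widehat S\to S$ be the blow-up at the fifteen nonzero points of $A[2]$, and let $E_a\subseteq\widehat S$ be the exceptional curve over $a\in A[2]$. The quotient by the involution $-1$ is a double cover $\pi\colon\widehat S\to X$ of the Kummer K3 surface. It is branched along the sixteen disjoint $(-2)$-curves $Z_a=\pi(E_a)$. We use the following classical facts; see \cite{Nik75} and \cite[Chapter~14]{Huy16}.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} Pulling back to $\widehat S$ and pushing forward to $X$ maps $H^2(A,\bZ)$ bijectively onto the orthogonal complement of the curves $Z_a$ in $H^2(X,\bZ)$. This map respects Hodge structures.
\item\label{K2} For $B\subseteq A[2]$, the class $\sum_{a\in B}Z_a$ is divisible by $2$ if and only if $B$ is empty, an affine hyperplane, or all of $A[2]$.
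\item\label{K3} The sum of any sixteen disjoint smooth rational curves on $X$ is divisible by $2$ in $\NS(X)$.
\end{enumerate}

Define $\kappa=\pi_*\sigma^*\colon\Lambda\to\NS(X)$. The involution acts trivially on $\NS(\widehat S)$, so
\begin{equation}
\label{eqn:kappa}
    \pi^*\kappa(x)=2\sigma^*x,\qquad
    \kappa(x)\cdot\kappa(y)=2\,x\cdot y,\qquad
    \kappa(E)=Z_0.
\end{equation}

\begin{lem}
\label{lem:kappa}
The map $\kappa$ is injective, and its image consists of the classes in $\NS(X)$ orthogonal to $Z_a$ for all $a\neq0$.
\end{lem}
\begin{proof}
Injectivity follows from \eqref{eqn:kappa}. For $a\neq0$, we have $\kappa(x)\cdot Z_a=\sigma^*x\cdot2E_a=0$. Conversely, let $y\in\NS(X)$ be orthogonal to these fifteen curves. By \ref{K2} with $B=A[2]$, the number $y\cdot Z_0$ is even, say $2m$. Then $y+mZ_0$ is orthogonal to all sixteen curves, so it lies in $\kappa(N)$ by \ref{K1}. Hence $y\in\kappa(\Lambda)$.
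\end{proof}

The study of submaximal curves through their images on $X$ goes back to \cite{Bau99}. In the next proposition, the two possible self-intersection numbers and the divisibility by~$2$ are due to \cite{BGS20} and \cite[Proposition~1.3]{BS22}. The congruence that separates the two cases was found in Picard number one by Roulleau and Sarti \cite[Section~2]{RS22}, and we follow their use of \ref{K3}.

\begin{prop}
\label{prop:negative}
For every negative curve $\Gamma\neq E$, there is a root $v_\Gamma$ such that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $[\Gamma]=v_\Gamma$ and $v_\Gamma\not\equiv E\pmod{2\Lambda}$;
\item $[\Gamma]=2v_\Gamma$ and $v_\Gamma\equiv E\pmod{2\Lambda}$.
\end{enumerate}
\end{prop}
\begin{proof}
The curve $(-1)^*\Gamma$ has the same class as $\Gamma$, so it meets $\Gamma$ negatively and thus equals $\Gamma$. The strict transform $\widehat\Gamma\subseteq\widehat S$ is therefore a double cover of an irreducible curve $Z\subseteq X$, with $\pi^*Z=\widehat\Gamma$. Put $m_a=\widehat\Gamma\cdot E_a=Z\cdot Z_a$. Then
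$$
    2Z^2=\widehat\Gamma^2=\Gamma^2-\sum_{a\neq0}m_a^2<0.
$$
By adjunction, $Z$ is a smooth rational curve with $Z^2=-2$, and so
$$
    \Gamma^2=-4+\sum_{a\neq0}m_a^2.
$$
Since $\Gamma^2<0$, the set $B=\{a\neq0\mid m_a>0\}$ has at most three elements, and $m_a=1$ for $a\in B$.

Let $\lambda$ be a nonzero linear form on $A[2]$. The affine hyperplane $\lambda^{-1}(1)$ avoids $0$. Intersecting the corresponding sum in \ref{K2} with $Z$ shows that this hyperplane contains an even number of points of $B$. As $\lambda$ is arbitrary, $\sum_{a\in B}a=0$. Hence $|B|$ is $0$ or $3$.

Suppose $|B|=3$. Then $v_\Gamma=[\Gamma]$ is a root, and $\kappa(v_\Gamma)=2Z+\sum_{a\in B}Z_a$. If $v_\Gamma\equiv E\pmod{2\Lambda}$, then $Z_0+\sum_{a\in B}Z_a$ would be divisible by $2$, contrary to \ref{K2}. This gives (i).

Suppose $B$ is empty. By Lemma~\ref{lem:kappa}, we have $Z=\kappa(v_\Gamma)$ for a root $v_\Gamma$. Since $\kappa([\Gamma])=2Z$, we get $[\Gamma]=2v_\Gamma$. Each of $Z$ and $Z_0$ completes the curves $Z_a$, $a\neq0$, to a set of sixteen disjoint smooth rational curves. By \ref{K3}, the class $\frac12(Z-Z_0)$ is integral, and it lies in $\kappa(\Lambda)$ by Lemma~\ref{lem:kappa}. This gives (ii).
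\end{proof}

We also set $v_E=E$. Thus the class of every negative curve $\Gamma$ is a positive multiple of a root $v_\Gamma$.

\subsection{Roots and reflections}

Let $\cP\subseteq\Lambda\otimes\bR$ be the component of $\{x\mid x^2>0\}$ that contains the ample classes. Any two classes in $\overline\cP$ have non-negative product, and an effective class of non-negative square lies in $\overline\cP$. In particular, a class $h\in\cP$ is nef if and only if $h\cdot v_\Gamma\geq0$ for all negative curves $\Gamma$.

Each root $v$ defines a reflection
$$
    r_v(x)=x+2(x\cdot v)\,v,
$$
which is an isometry of $\Lambda$ preserving $\cP$. Let $W$ be the group generated by these reflections. Proposition~\ref{prop:negative} allows us to run on $S$ the usual descent argument for K3 surfaces; compare \cite[Chapter~8]{Huy16}.

\begin{lem}
\label{lem:weyl}
For every $h\in\cP\cap\Lambda$, there is a $w\in W$ such that $w(h)$ is nef.
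\end{lem}
\begin{proof}
Fix an ample class $H\in\Lambda$. The product with $H$ takes positive integer values on the orbit $Wh$, so it attains a minimum at some $h'\in Wh$. If $h'\cdot v_\Gamma<0$ for a negative curve $\Gamma$, then
$$
    H\cdot r_{v_\Gamma}(h')=H\cdot h'+2(h'\cdot v_\Gamma)(H\cdot v_\Gamma)<H\cdot h',
$$
a contradiction. Hence $h'$ is nef.
\end{proof}

\begin{lem}
\label{lem:contracted}
Let $h\in\Lambda$ be nef with $h^2>0$, and let $v$ be a root orthogonal to $h$. Then $v=\pm v_\Gamma$ for a negative curve $\Gamma$.
\end{lem}
\begin{proof}
Since $\kappa(v)^2=-2$, Riemann--Roch on $X$ shows that one of $\pm\kappa(v)$ is effective. Changing the sign of $v$, we may assume that $\kappa(v)$ is. Then $2v=\sigma_*\pi^*\kappa(v)$ is the class of an effective divisor. As $v^2<0$, this divisor has a component $\Gamma$ with $v\cdot\Gamma<0$. Since $h$ is nef and $h\cdot v=0$, we have $h\cdot\Gamma=0$. The lattice $h^\perp$ is negative definite, so $\Gamma$ is a negative curve. Now $v$ and $v_\Gamma$ are vectors of square $-1$ in $h^\perp$ whose product is a negative integer. By the Cauchy--Schwarz inequality, they are equal.
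\end{proof}

\subsection{Submaximal curves and orthogonal roots}

We can now pass between curves and lattice vectors in both directions. The implication (1)$\implies$(2) below is a reformulation of \cite[Propositions~1.3 and~1.4]{BS22}.

\begin{prop}
\label{prop:dictionary}
For $k\geq2$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $s(A)\geq k$.
\item $\Lambda$ contains $k$ pairwise orthogonal roots.
\item $S$ contains $k$ pairwise disjoint negative curves.
\item There is an ample line bundle $L$ with $L^2=\eps(L)(\eps(L)+1)$ that has exactly $k$ submaximal curves, each of which computes $\eps(L)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1)$\implies$(2): Let $\Gamma_1,\dots,\Gamma_k\subseteq S$ be the strict transforms of distinct curves that are submaximal for $L$. The class $\xi=L-\sqrt{L^2}\,E$ has square zero and $\xi\cdot L>0$, so it lies in $\overline\cP$. Submaximality means that $\xi\cdot\Gamma_i<0$. Thus no nonzero combination of the $\Gamma_i$ with non-negative coefficients lies in $\overline\cP$, and every such combination has negative square. In particular, the $\Gamma_i$ are negative curves. For $i\neq j$, their roots satisfy
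$$
    v_{\Gamma_i}\cdot v_{\Gamma_j}\geq0
    \qquad\text{and}\qquad
    -2+2\,v_{\Gamma_i}\cdot v_{\Gamma_j}=(v_{\Gamma_i}+v_{\Gamma_j})^2<0.
$$
Hence they are orthogonal.

(2)$\implies$(3): The orthogonal complement of $k$ pairwise orthogonal roots has signature $(1,\rho-k)$, so it contains an integral class $h\in\cP$. After applying an element of $W$ to $h$ and to the roots, we may assume that $h$ is nef, by Lemma~\ref{lem:weyl}. By Lemma~\ref{lem:contracted}, the roots are then proportional to the classes of negative curves. These curves are distinct and pairwise disjoint because the roots are orthogonal.

(3)$\implies$(4): Let $\Gamma_1,\dots,\Gamma_k$ be the curves. If $v_{\Gamma_i}\equiv E\pmod{2\Lambda}$, then $v_{\Gamma_i}\cdot v_{\Gamma_j}$ is odd for all $j$ by \eqref{eqn:odd}, which is impossible for $j\neq i$. So no $\Gamma_i$ equals $E$, and all of them fall under case (i) of Proposition~\ref{prop:negative}. Let $C_i\subseteq A$ be the image of $\Gamma_i$. The multiplicity $\ell_i=\mult_0C_i$ is odd by \eqref{eqn:odd}, hence positive, and
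$$
    C_i\cdot C_j=\ell_i\ell_j-\delta_{ij}.
$$
Consider a class $L=\sum a_iC_i$ with all $a_i>0$. If $C$ is any other irreducible curve through $0$, then $C_i\cdot C\geq\ell_i\mult_0C$. Therefore
\begin{equation}
\label{eqn:quotients}
    \frac{L\cdot C_j}{\mult_0C_j}=\sum_ia_i\ell_i-\frac{a_j}{\ell_j},
    \qquad
    \frac{L\cdot C}{\mult_0C}\geq\sum_ia_i\ell_i.
\end{equation}
Take $a_i=\ell_i$ and put $n=\sum\ell_i^2\geq2$. Then $L$ is effective with $L^2=n(n-1)>0$, so it is ample. By \eqref{eqn:quotients}, each $C_j$ has quotient $n-1<\sqrt{L^2}$, and every other curve has quotient at least $n>\sqrt{L^2}$. Thus $\eps(L)=n-1$, and $L$ has the required properties.

The implication (4)$\implies$(1) is clear.
\end{proof}

\section{Stable equivalence of N\'eron--Severi lattices}
\label{sec:stable}

Let $I_k=\langle-1\rangle^{\oplus k}$. By Proposition~\ref{prop:dictionary}, we have to decide when $\Lambda$ contains $I_k$. In this section, we show that this depends only on the completions $\Lambda_p=\Lambda\otimes\bZ_p$, and we deduce Theorem~\ref{thm:stable}.

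\subsection{Uniqueness in the genus}

Two lattices are in the same \emph{genus} if they are isometric over $\bR$ and over every $\bZ_p$. For a lattice $M$, let $\theta_p(M)\subseteq\bQ_p^\times$ be the group of spinor norms of the isometries of $M_p$ with determinant $1$. It contains the squares. Let $J$ be the id\`ele group of $\bQ$, and let $J^M\subseteq J$ consist of the id\`eles whose component at each prime $p$ lies in $\theta_p(M)$, the real component being arbitrary. We need the following form of Eichler's theorem \cite[102:7 and 104:5]{OM63}: \emph{if $M$ is indefinite of rank at least $3$, then the number of proper isometry classes in its genus equals $[J:\bQ^\times J^M]$.}

\begin{lem}
\label{lem:unique}
An indefinite lattice $M$ of rank at least $3$ that contains $I_2$ is the only lattice in its genus, up to isometry.
\end{lem}
\begin{proof}
Let $v_1,v_2\in M$ be orthogonal vectors of square $-1$. If $a,b\in\bZ_p$ and $a^2+b^2$ is a unit, then the reflections in $v_1$ and in $av_1+bv_2$ both preserve $M_p$. Their product has spinor norm $a^2+b^2$.

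For odd $p$, every unit of $\bZ_p$ is a sum of two squares, so $\theta_p(M)\supseteq\bZ_p^\times$. For $p=2$, we get $5\in\theta_2(M)$, so $\theta_2(M)\supseteq1+4\bZ_2$.

Any id\`ele can be multiplied by a rational number so that all its finite components become units. Multiplying by $-1$ if necessary, we can also arrange that its component at $2$ lies in $1+4\bZ_2$. The resulting id\`ele belongs to $J^M$. Hence $J=\bQ^\times J^M$.
\end{proof}

\begin{prop}
\label{prop:local-global}
Let $2\leq k\leq\rho$. Then $s(A)\geq k$ if and only if $\Lambda_p$ contains $I_k\otimes\bZ_p$ for every prime $p$.
\end{prop}
\begin{proof}
Necessity follows from Proposition~\ref{prop:dictionary}. For the converse, put $V=\Lambda\otimes\bQ$. This space represents $I_k$ over every $\bQ_p$ by assumption, and over $\bR$ since $k\leq\rho$. By the Hasse--Minkowski theorem \cite[66:3]{OM63}, it contains a lattice $I\cong I_k$.

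We have $I\subseteq\Lambda_p$ for all but finitely many $p$. For each remaining prime, Witt's theorem and the assumption give an isometry $g_p$ of $V\otimes\bQ_p$ with $I\subseteq g_p\Lambda_p$. Let $\Lambda'\subseteq V$ be the lattice whose completion is $g_p\Lambda_p$ at these primes and $\Lambda_p$ at the others. Then $\Lambda'$ is in the genus of $\Lambda$ and contains $I$. It is indefinite of rank $\rho+1\geq3$, so $\Lambda'\cong\Lambda$ by Lemma~\ref{lem:unique}. Thus $\Lambda$ contains $I_k$, and Proposition~\ref{prop:dictionary} gives $s(A)\geq k$.
\end{proof}

\subsection{The criterion in terms of discriminant forms}

By Nikulin \cite[Corollary~1.16.3]{Nik79}, the genus of a lattice is determined by its parity, its signature, and its discriminant bilinear form.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The equivalence of (1) and (2) is part of Proposition~\ref{prop:dictionary}. If (1) holds, then $\Lambda$ contains $I_k$. A unimodular sublattice is an orthogonal summand, so
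$$
    N\oplus\langle-1\rangle=\Lambda\cong K\oplus I_k
$$
with $K$ of signature $(1,\rho-k)$. This proves (3). Unimodular summands do not change the discriminant form, so (3) implies (4).

Finally, let $K$ be a lattice as in (4). Since $K$ has rank at least one, $\rho\geq k\geq2$. The lattices $K\oplus I_k$ and $\Lambda$ are both odd of signature $(1,\rho)$, and their discriminant forms are isomorphic. Hence they are in the same genus, and they are isometric by Lemma~\ref{lem:unique}. Proposition~\ref{prop:dictionary} now gives (1).
\end{proof}

\section{Classification by congruence conditions}
\label{sec:classification}

It remains to decide, one prime at a time, when $\Lambda_p$ contains $I_k\otimes\bZ_p$. We abbreviate this property as $I_k\subseteq\Lambda_p$. It suffices to find vectors $w_1,\dots,w_k\in\Lambda_p$ whose Gram matrix is congruent to minus the identity modulo $p$ if $p$ is odd, and modulo $8$ if $p=2$. Indeed, $-w_1^2$ is then the square of a unit, so $w_1$ can be rescaled to have square $-1$. The projections of $w_2,\dots,w_k$ to $w_1^\perp$ satisfy the same congruences, and one concludes by induction.

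\subsection{Conditions at odd primes}

For an odd prime $p$, consider the quotient of $N\otimes\bF_p$ by its radical. Let $u_p$ be its dimension and $d_p\in\bF_p^\times$ its determinant, which is well defined up to squares.

\begin{lem}
\label{lem:odd}
Let $p$ be odd and $k\geq2$. Then $I_k\subseteq\Lambda_p$ if and only if
\begin{itemize}
\item $u_p\geq k$, or
\item $u_p=k-1$ and $(-1)^{k-1}d_p$ is a square.
\end{itemize}
In particular, if $\rho\geq2$, then $I_2\subseteq\Lambda_p$ for all odd $p$ if and only if $N$ satisfies~$(*)$.
\end{lem}
\begin{proof}
The non-degenerate quotient of $\Lambda\otimes\bF_p$ has dimension $u_p+1$ and determinant $-d_p$. By the observation above, $I_k\subseteq\Lambda_p$ if and only if this quotient contains $I_k\otimes\bF_p$. Non-degenerate forms over $\bF_p$ are classified by dimension and determinant. So the containment holds exactly when $u_p+1>k$, or when $u_p+1=k$ and $-d_p$ equals $(-1)^k$ up to a square.

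For $k=2$, the condition says that $-x^2$ is a nonzero square modulo $p$ for some $x\in N$, because a non-degenerate form of dimension at least $2$ over $\bF_p$ takes every nonzero value. If $p\nmid\det N$, then $u_p=\rho\geq2$ and the condition is automatic.
\end{proof}

\subsection{Conditions at the prime 2}

Even unimodular $\bZ_2$-lattices have even rank, and they are classified by their rank and their determinant modulo $8$ \cite[93:11]{OM63}. In rank two, they are
$$
    U=\begin{pmatrix}0&1\\1&0\end{pmatrix}
    \qquad\text{and}\qquad
    U'=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
$$
Two vectors $x,y$ with odd product in an even $\bZ_2$-lattice span an orthogonal summand isometric to one of these. If $x^2\equiv0\pmod4$, then the determinant is $-1$ modulo $8$, so the summand is $U$.

\begin{lem}
\label{lem:two-general}
We have $I_k\subseteq\Lambda_2$ if and only if there are $x_1,\dots,x_k\in N_2$ with
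\begin{equation}
\label{eqn:mod8}
    x_i^2\equiv0\pmod8
    \qquad\text{and}\qquad
    x_i\cdot x_j\equiv1\pmod8\quad\text{for }i\neq j.
\end{equation}
\end{lem}
\begin{proof}
Given such $x_i$, the Gram matrix of the vectors $x_i-E$ is congruent to minus the identity modulo $8$. Conversely, let $D_i-\ell_iE\in\Lambda_2$ be pairwise orthogonal vectors of square $-1$. Since $N$ is even, each $\ell_i$ is a unit. The vectors $x_i=D_i/\ell_i$ satisfy $x_i^2=1-\ell_i^{-2}\equiv0\pmod8$ and $x_i\cdot x_j=1$ for $i\neq j$.
\end{proof}

\begin{lem}
\label{lem:two}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I_2\subseteq\Lambda_2$ if and only if $N_2$ has an orthogonal summand $U$. This happens if and only if there are $x,y\in N$ with $x^2\equiv0\pmod4$ and $x\cdot y$ odd.
\item Suppose $N_2=U\oplus R$. Then $I_3\subseteq\Lambda_2$ if and only if $r^2\equiv-2\pmod8$ for some $r\in R$.
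\item Suppose $\rho=4$. Then $I_4\subseteq\Lambda_2$ if and only if $\det N\equiv-3\pmod8$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G_k$ be the $k\times k$ matrix with zeros on the diagonal and ones elsewhere. Then \eqref{eqn:mod8} says that the Gram matrix of the $x_i$ is congruent to $G_k$ modulo $8$. Note that $\det G_2=-1$, $\det G_3=2$, and $\det G_4=-3$.

(i) Vectors $x_1,x_2$ as in \eqref{eqn:mod8} span a copy of $U$, and the standard basis of $U$ satisfies \eqref{eqn:mod8}. The second assertion follows from the remarks before Lemma~\ref{lem:two-general} and the density of $N$ in $N_2$.

(ii) Let $f_1,f_2$ be the standard basis of $U$. If $r^2\equiv-2\pmod8$, then $f_1$, $f_2$, and $f_1+f_2+r$ satisfy \eqref{eqn:mod8}.

Conversely, suppose $x_1,x_2,x_3$ satisfy \eqref{eqn:mod8}. If two vectors of $R$ have odd product, then $R$ contains $U$ or $U'$. These contain vectors of square $-2$ and $6$, respectively, and we are done. Otherwise, the form on $N\otimes\bF_2$ has rank $2$, and its radical is the image of $R$. Let $y\in N_2$ be the projection of $x_3$ to the orthogonal complement of the unimodular lattice spanned by $x_1,x_2$. Comparing Gram determinants gives
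$$
    y^2\equiv\det G_3/\det G_2=-2\pmod8.
$$
Modulo $2$, the vector $y$ is orthogonal to a non-degenerate plane, so it lies in the radical. Hence $y=2z+r$ with $z\in U$ and $r\in R$. Since $z^2$ is even, $r^2=y^2-4z^2\equiv-2\pmod8$.

(iii) Vectors $x_1,\dots,x_4$ as in \eqref{eqn:mod8} have Gram determinant $-3$ modulo $8$. So they form a basis of $N_2$, and $\det N\equiv-3\pmod8$. Conversely, under this congruence, $N_2$ and the $\bZ_2$-lattice with Gram matrix $G_4$ are even and unimodular, with the same rank and the same determinant modulo $8$. Hence they are isometric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We first check that $s(A)\geq1$. By \cite[Theorem~A.1]{Bau98}, it suffices to find an ample class whose self-intersection is not a square. Let $H\in N$ be ample, and suppose $H^2=a^2$. Choose a nonzero $x\in N$ orthogonal to $H$. For large $t$, the class $tH+x$ is ample, and its self-intersection lies strictly between $(at-1)^2$ and $(at)^2$.

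The bound $s(A)\leq\rho$ is Szemberg's, and it also follows from Proposition~\ref{prop:dictionary}. For the remaining assertions, Proposition~\ref{prop:local-global} reduces us to Lemmas~\ref{lem:odd} and~\ref{lem:two}. Odd primes not dividing $\Delta$ impose no condition, since $u_p=\rho$ for them.

(a) Here $\det N=-\Delta$. The condition at $2$ is $N_2\cong U$, which means $\Delta\equiv1\pmod8$. The condition at the odd primes is~$(*)$.

(b) The criterion for $s(A)\geq2$ is given by Lemma~\ref{lem:odd} and Lemma~\ref{lem:two}(i). Now let $k=3$. For odd $p\mid\Delta$, we have $u_p\leq2$, so the condition at $p$ is that $u_p=2$ and $d_p$ is a square. This says that $N\otimes\bF_p\cong\diag(1,1,0)$.

Since $\det N=\Delta$, the lattice $N_2$ has a summand $U$ if and only if $N_2\cong U\oplus\langle-\Delta\rangle$. In that case, Lemma~\ref{lem:two}(ii) shows that $I_3\subseteq\Lambda_2$ exactly when $\Delta\equiv2\pmod8$. It remains to see that this congruence forces the existence of a summand $U$. As $8\nmid\Delta$, two vectors of $N$ have odd product. So $N_2$ is $U\oplus\langle2m\rangle$ or $U'\oplus\langle2m\rangle$ with $m$ a unit. In the second case, let $f_1,f_2,g$ be the corresponding basis. Then $(f_1+g)^2\equiv0\pmod4$ and $(f_1+g)\cdot f_2=1$, so $N_2$ again has a summand $U$.

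(c) Here $T=T(A)$ is positive definite of rank $2$ and determinant $\Delta$. Since $N$ is the orthogonal complement of $T$ in the even unimodular lattice $H^2(A,\bZ)$, the even lattices $N$ and $U\oplus T(-1)$ have the same signature and the same discriminant quadratic form. They are therefore in the same genus \cite[Corollaries~1.6.2 and~1.9.4]{Nik79}, and we may check the local conditions on $U\oplus T(-1)$. For $k=2$, they all hold.

Let $k=3$. The condition at $2$ is that $t^2\equiv2\pmod8$ for some $t\in T$. An odd prime $p$ imposes a condition only if $u_p=2$, that is, if $p$ divides the form on $T$. Then $d_p=-1$, and the condition is $p\equiv1\pmod4$.

Let $k=4$. Since $\det N=-\Delta$, the condition at $2$ is $\Delta\equiv3\pmod8$. For odd $p\mid\Delta$, we need $u_p=3$ and $-d_p$ to be a square. The first requirement says that $p\nmid t^2$ for some $t\in T$. In that case $d_p=(-1)(-t^2)=t^2$. So the conditions at the odd primes amount to $(*)$ for $T$.
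\end{proof}

\subsection{Principally polarized surfaces and examples}

We now derive the conjecture of Bauer and Schmidt.

\begin{proof}[Proof of Theorem~\ref{thm:principal}]
Put $\Delta=|\det N|$, and let $\Theta\in N$ be a principal polarization, so that $\Theta^2=2$. For an odd prime $p\mid\Delta$, the form on $N\otimes\bF_p$ has rank one, and its nonzero values are twice the nonzero squares. Hence $(*)$ holds if and only if $-2$ is a square modulo each such $p$, that is, $p\equiv1$ or $3\pmod8$.

If $s(A)=2$, then Theorem~\ref{thm:explicit}(a) shows that $\Delta$ is odd and $(*)$ holds. So all prime factors of $\Delta$ are congruent to $1$ or $3$ modulo $8$.

Conversely, suppose all prime factors are of this form. Then $(*)$ holds and $\Delta\equiv1$ or $3\pmod8$. Writing the Gram matrix of $N$ as $\left(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\right)$, we have $\Delta=b^2-4ac\not\equiv3\pmod4$. Thus $\Delta\equiv1\pmod8$, and $s(A)=2$ by Theorem~\ref{thm:explicit}(a).
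\end{proof}

\begin{rmk}
Suppose $\rho=s(A)=2$, and let $C_1,C_2$ be as in the proof of Proposition~\ref{prop:dictionary}. By \eqref{eqn:quotients},
$$
    \eps(a_1C_1+a_2C_2)=a_1\ell_1+a_2\ell_2-\max\left\{\frac{a_1}{\ell_1},\frac{a_2}{\ell_2}\right\}
    \qquad\text{for }a_1,a_2>0.
$$
So the Seshadri function has two adjacent linear pieces. Bauer and Schmidt \cite{BS22} showed that this never happens on the surfaces with real multiplication covered by their Theorem~2.2, where the function is \emph{broken linear} in their sense. By Theorem~\ref{thm:principal}, these are the only principally polarized surfaces with real multiplication whose Seshadri function is broken linear.
\end{rmk}

The proof of Proposition~\ref{prop:local-global} does not exhibit the curves. For the following lattices, they can be written down directly.

\begin{eg}
\label{eg:multiplicities}
Let $\rho\in\{2,3\}$, choose positive odd integers $\ell_1,\dots,\ell_\rho$, and put $n=\sum\ell_i^2$. Consider the lattice with basis $D_1,\dots,D_\rho$ and
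$$
    D_i\cdot D_j=\ell_i\ell_j-\delta_{ij}.
$$
It is even and hyperbolic, with $\Delta=n-1$. It embeds primitively in $U^{\oplus3}$ \cite[Proposition~14.1.8]{Huy16}, so by the surjectivity of the period map \cite{Shi78} it is the N\'eron--Severi lattice of an abelian surface $A$. The class $L=\sum\ell_iD_i$ satisfies $L^2=n(n-1)$ and $L\cdot D_i=(n-1)\ell_i$. Changing all signs if necessary, we may assume that $L$ is ample.

We claim that the class $h=L-(n-1)E\in\cP$ is nef. Clearly $h\cdot E>0$. Let $v_\Gamma=D-mE$ be the root of another negative curve. Then $L\cdot D=(n-1)j$ for an integer $j\geq1$, and $h\cdot v_\Gamma=(n-1)(j-m)$. The Hodge index inequality $(L\cdot D)^2\geq L^2D^2$ gives $(n-1)j^2\geq n(m^2-1)$. Hence $j^2>m^2-1$, so $j\geq m$. This proves the claim.

The roots $D_i-\ell_iE$ are orthogonal to $h$, have positive product with $L$, and are not congruent to $E$ modulo $2\Lambda$. By Lemma~\ref{lem:contracted} and Proposition~\ref{prop:negative}, they are the classes of negative curves. Thus each class $D_i$ contains an irreducible curve of multiplicity $\ell_i$ at the origin, and these $\rho$ curves compute $\eps(L)=n-1$. Two cases are worth recording.
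\begin{itemize}
\item For $(\ell_1,\ell_2)=(3,3)$, the class $5D_1-3D_2$ is a principal polarization and $\Delta=17$. Here $L^2=306$, and two curves with a triple point compute $\eps(L)=17$.
\item For $(\ell_1,\ell_2,\ell_3)=(3,3,5)$, we have $\Delta=42$. By Theorem~\ref{thm:explicit}(b), $N_3\cong\langle1\rangle\oplus\langle1\rangle\oplus\langle42\rangle$, which is anisotropic. So $A$ contains no elliptic curve. This gives a simple abelian surface carrying a line bundle with three submaximal curves.
\end{itemize}
\end{eg}

\begin{eg}
For every positive $\Delta\equiv1\pmod8$, the lattice
$$
    \begin{pmatrix}-4&1\\1&\frac{\Delta-1}{4}\end{pmatrix}
$$
is even and hyperbolic of determinant $-\Delta$. Its first basis vector shows that it satisfies $(*)$. An abelian surface with this N\'eron--Severi lattice therefore has $s(A)=2$. For $\Delta=65$, a principally polarized surface of Picard number $2$ has $s(A)=1$ instead. So the Picard number and the discriminant alone do not determine $s(A)$.
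\end{eg}

\begin{eg}
All values allowed by Theorem~\ref{thm:explicit} in Picard numbers $3$ and $4$ occur, as the following table shows. The first row lists $\NS(A)$, and the second lists $T(A)$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $s(A)=1$ & $s(A)=2$ & $s(A)=3$ & $s(A)=4$\\
\hline\hline
$\rho=3$ & $U(2)\oplus\langle-2\rangle$ & $U\oplus\langle-4\rangle$ & $U\oplus\langle-2\rangle$ & none\\
\hline
$\rho=4$ & none & $\langle4\rangle\oplus\langle4\rangle$ & $\langle2\rangle\oplus\langle2\rangle$ & $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$\\
\hline
\end{tabular}
\end{center}
\end{eg}

\end{document}
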